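\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A short proof of algebraic convergence to equilibrium for
collisionless kinetic equations in slab geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider free transport in a slab whose walls conserve mass and reflect
particles partly diffusely. Mokhtar-Kharroubi and Seifert derived the
$L^{1}$ rate of convergence to equilibrium $O(t^{-k/(2k+3)})$ from resolvent
estimates and a quantified tauberian theorem; here $k$ measures how few
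nearly tangential particles the walls emit. We give a short elementary proof
of their theorem. It consists in integrating a Doeblin inequality in time,
which shows that the norm of a solution with zero mass is integrable on
$(0,+\infty)$. The same argument gives the rate $O(t^{-k})$, whose exponent
is optimal, and it does not require a completely diffuse wall.
\end{abstract}

\section{Introduction}

This note concerns the speed at which solutions of the free transport
equation in a slab return to equilibrium under partly diffuse stochastic
boundary conditions. We give an elementary proof, carried out entirely in the
time variable, of the main theorem of Mokhtar-Kharroubi and Seifert
\cite{MKS}. Invariant densities and strong convergence for this model were
studied in \cite{MKR}; see \cite{LMR} for higher dimensions. The rate in
\cite{MKS} comes from a quantified form of Ingham's theorem \cite{CS}, for
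which one has to extend the resolvent to the imaginary axis and estimate $k$
of its derivatives there. For Maxwell walls and symmetric domains, rates had
been obtained earlier by renewal and probabilistic arguments
\cite{AG}\cite{KLT}.

Two lines of work have followed. Lods and Mokhtar-Kharroubi \cite{LMK}
replaced Ingham's theorem by a Dyson--Phillips expansion and a Fourier
analysis of its remainders. They reach the rate $o(t^{-k})$ in dimension
$d\geq 2$ for completely diffuse boundary operators which gain $k+1$ negative
powers of $|v|$. Bernou \cite{B1}\cite{B2} and Jin and Kim \cite{JK} treated
Maxwell or Cercignani--Lampis walls by the subgeometric Harris method, for
which we refer to Ca\~{n}izo and Mischler \cite{CM}. In those applications
one combines Lyapunov inequalities for weights built from exit times, a
Doeblin lower bound computed from the given kernel, modified norms, and an
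interpolation argument which produces the rate. None of these papers treats
the model of \cite{MKS}. Our proof is closest to the second line, and we say
below what it borrows.

Let $a>0$ and $\Omega=(-a,a)\times(-1,1)$. The equation is
\begin{equation*}
\frac{\partial f}{\partial t}+v\frac{\partial f}{\partial x}=0
\quad\text{in }\Omega,\qquad f(0,x,v)=g(x,v).
\end{equation*}
Its boundary conditions relate the fluxes $|v|f$ which reach and leave each
wall:
\begin{equation}
\begin{aligned}
|v|f(t,-a,\cdot)\big|_{(0,1)}&=O_{1}\big(|v|f(t,-a,\cdot)\big|_{(-1,0)}\big),\\
|v|f(t,a,\cdot)\big|_{(-1,0)}&=O_{2}\big(|v|f(t,a,\cdot)\big|_{(0,1)}\big).
\end{aligned}
\label{BC}
\end{equation}
Here
\begin{equation*}
O_{i}=\alpha_{i}R_{i}+\beta_{i}K_{i},\qquad
\alpha_{i},\beta_{i}\geq 0,\quad \alpha_{i}+\beta_{i}=1\qquad(i=1,2),
\end{equation*}
$(R_{i}\varphi)(v)=\varphi(-v)$ is specular reflection, and
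\begin{equation*}
K_{1}\colon L^{1}(-1,0)\rightarrow L^{1}(0,1),\qquad
K_{2}\colon L^{1}(0,1)\rightarrow L^{1}(-1,0)
\end{equation*}
are weakly compact stochastic (positive and integral preserving) operators
with kernels $k_{1},k_{2}$. The operator $T_{O}=-v\partial_{x}$, defined on
those $f\in L^{1}(\Omega)$ for which $v\partial_{x}f\in L^{1}(\Omega)$ and
(\ref{BC}) holds, generates a stochastic $C_{0}$-semigroup \cite{MKR}. We
write it as $S_{t}=e^{tT_{O}}$. It is \textit{irreducible} if, for any sets
$A,B\subset\Omega$ of positive measure, $\int_{A}S_{t}1_{B}>0$ for some
$t\geq 0$. A \textit{density} is a nonnegative function with integral $1$.

For a function on $\Omega$ or on $(-1,1)$, we denote the $L^{1}$ norm by
$\Vert\cdot\Vert$ and put
\begin{equation*}
\Vert g\Vert_{m}=\big\Vert\,|v|^{-m}g\,\big\Vert\in[0,+\infty]\qquad(m\geq 0).
\end{equation*}
Thus a subscript indicates a weight, never a Lebesgue exponent, and
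$\Vert g\Vert_{m}$ increases with $m$. We prove:

\medskip
\noindent\textbf{MAIN THEOREM} \textit{Suppose that $\beta_{1}+\beta_{2}>0$,
that $k_{1},k_{2}$ are continuous and that $(S_{t})_{t\geq 0}$ is
irreducible. Put $\theta=\alpha_{1}\alpha_{2}<1$, and suppose that for some
integer $k\geq 1$ the operators
\begin{equation}
\frac{1}{|v|^{k+1}}(O_{1}O_{2}-\theta I),\qquad
\frac{1}{|v|^{k+1}}O_{1}|v|^{k+1},\qquad
\frac{1}{|v|^{k+1}}O_{2}|v|^{k+1}
\label{H}
\end{equation}
are bounded. Then $(S_{t})_{t\geq 0}$ has a unique invariant density
$\psi_{0}$, and there is a constant $C$ such that
\begin{equation}
\Big\Vert S_{t}g-\Big(\int_{\Omega}g\Big)\psi_{0}\Big\Vert
\leq\frac{C}{t^{k}}\Vert g\Vert_{k}\qquad(t>0)
\label{Rate}
\end{equation}
whenever $\Vert g\Vert_{k}<+\infty$. Moreover, the left-hand side is
$o(t^{-k})$ as $t\rightarrow+\infty$.}
\medskip

This contains the main theorem of \cite{MKS}. That theorem assumes
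$\beta_{1}=1$ or $\beta_{2}=1$, so that $\theta=0$, together with the
boundedness of a list of operators which includes the three in (\ref{H}). It
gives a unique invariant density and the slower rate
$O(t^{-k/(2(k+1)+1)})$, for $g\in D(T_{O})$ with
$\Vert g\Vert_{k+1}<+\infty$. Our statement also answers two questions raised
in \cite{MKS}: the rate can be better than $t^{-1/2}$, and neither wall has
to be completely diffuse.

One point about that list should be made explicit. In the arXiv version of
\cite{MKS} it also contains $O_{1}O_{2}|v|^{-1}$. This operator is never
bounded, because $O_{1}O_{2}$ preserves the norm of nonnegative functions.
Taken literally, the full list therefore cannot be satisfied. Our proof does
not exploit this. We keep only the conditions (\ref{H}), which hold for a
large class of kernels (Remarks \ref{Remark check} and \ref{Remark optimal}).

The proof rests on two statements. Let
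\begin{equation*}
N_{\tau}(g)=\int_{0}^{\tau}\Vert S_{t}g\Vert\,dt.
\end{equation*}
The first statement is that any set $E\subset\Omega$ of small measure
accounts for at most a quarter of $N_{\tau}(g)$, up to an error
$C\Vert g\Vert_{1}$. The second is that a Doeblin lower bound holds outside
some set of small measure. If $\int_{\Omega}g=0$, the positive and negative
parts of $S_{t}g$ therefore cancel, on average, at a rate proportional to
$\Vert S_{t}g\Vert$. No more than $\Vert g\Vert$ can ever be cancelled, so
\begin{equation*}
t\Vert S_{t}g\Vert\leq N_{t}(g)\leq C\Vert g\Vert_{1}.
\end{equation*}
This is already faster than the rate of \cite{MKS} for every $k$. Repeating
the estimate $k$ times gives (\ref{Rate}).

Several ingredients are known. The cancellation inequality is Doeblin's, in
the localized form used in \cite{CM}\cite{JK}. Obtaining a lower bound from
successive reflections, by trading velocities for flight times, is as in
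\cite{B1}\cite{JK}, and we extend that bound by the usual small set argument
\cite[Chapter 5]{MT}. Summability in time of the distance to equilibrium is a
classical theme for Markov chains \cite[Chapter 14]{MT}, and so is the use of
a scale of weights for polynomial rates \cite{JR}. The simplification here
has two sources. First, we estimate only time integrals, for which the
boundary condition becomes a stationary inequality in $v$. Second, the
exceptional set $E$ is arbitrary apart from its measure, so irreducibility
alone extends the lower bound as far as we need. Apart from the generation
theorem above, we quote only the Dunford--Pettis theorem in the following
form: a weakly compact operator with values in $L^{1}(-1,1)$ maps the unit
ball onto a uniformly integrable set \cite[Section IV.8]{DS}.

The note is organized as follows. In Section \ref{Section flux} we express
the semigroup through its boundary flux. The two statements above are proved
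in Sections \ref{Section integrals} and \ref{Section lower}, and they are
combined in Section \ref{Section rates}. The assumptions of the Main Theorem
are in force throughout. By linearity we may take all functions real. The
letters $C$ and $c$ stand for positive constants, independent of $g$ and
$\tau$, which may change from line to line.

\section{\label{Section flux}On the boundary flux}

We regard $O_{1}$ and $O_{2}$ as a single stochastic operator $O$ on
$L^{1}(-1,1)$:
\begin{equation*}
O\varphi=O_{1}\big(\varphi|_{(-1,0)}\big)\ \text{ on }(0,1),\qquad
O\varphi=O_{2}\big(\varphi|_{(0,1)}\big)\ \text{ on }(-1,0).
\end{equation*}
The time needed to cross the slab, and the time elapsed since a particle at
$(x,v)$ left a wall, are
\begin{equation*}
\ell(v)=\frac{2a}{|v|}>2a,\qquad
\sigma(x,v)=\frac{a+x\sgn v}{|v|}\in(0,\ell(v)).
\end{equation*}
Given $g\in L^{1}(\Omega)$, we define the emitted flux $h(t,v)$ for all real
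$t$. Negative times record the initial datum:
\begin{equation*}
h(-\sigma(x,v),v)=|v|g(x,v),\qquad h(t,v)=0\ \text{ if }t<-\ell(v).
\end{equation*}
For positive times we set
\begin{equation}
h(t,\cdot)=Oj(t,\cdot),\qquad\text{where }\ j(t,v)=h(t-\ell(v),v)\qquad(t>0).
\label{Flux}
\end{equation}
Since $\ell>2a$, this determines $h$ successively on $(0,2a)$, $(2a,4a)$,
and so on. For each $\tau$, the map $g\mapsto h$ is positive and bounded from
$L^{1}(\Omega)$ to $L^{1}((-\infty,\tau)\times(-1,1))$. We have
\begin{equation}
(S_{t}g)(x,v)=\frac{1}{|v|}\,h(t-\sigma(x,v),v)\qquad(t\geq 0).
\label{Char}
\end{equation}
Indeed, if $g\in D(T_{O})$ then the solution is constant along the lines
$x-vt=\mathrm{const}$. Hence (\ref{Char}) holds with the flux that the
solution emits, $j$ is the flux arriving at the walls, and (\ref{Flux}) is
the boundary condition (\ref{BC}). The general case follows because both
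sides of (\ref{Char}) depend continuously on $g$.

Assumption (\ref{H}) enters only through the next lemma.

\begin{lemma}
\label{Lemma O}The operators $Q=O^{2}-\theta I$ and $W=OQ$ are positive and
weakly compact, and
\begin{equation*}
\Vert W\varphi\Vert_{k+1}\leq C\Vert\varphi\Vert,\qquad
\Vert O\varphi\Vert_{m}\leq C\Vert\varphi\Vert_{m}\quad(0\leq m\leq k+1).
\end{equation*}
\end{lemma}

\begin{proof}
When $O_{1}O_{2}$ or $O_{2}O_{1}$ is expanded, the only term without a factor
$K_{i}$ is $\theta I$. This proves the first assertion. The operator $W$ acts
as $O_{2}(O_{1}O_{2}-\theta I)$ on $L^{1}(0,1)$ and as
$(O_{1}O_{2}-\theta I)O_{1}$ on $L^{1}(-1,0)$. So (\ref{H}) gives the bound
on $W$, as well as the bound on $O$ for $m=k+1$. For other $m$, let $\varphi$
be supported in $\{2^{-n-1}<|v|\leq 2^{-n}\}$. By H\"{o}lder's inequality,
\begin{equation*}
\Vert O\varphi\Vert_{m}\leq
\Vert O\varphi\Vert^{1-\frac{m}{k+1}}\Vert O\varphi\Vert_{k+1}^{\frac{m}{k+1}}
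\leq C2^{nm}\Vert\varphi\Vert\leq C\Vert\varphi\Vert_{m},
\end{equation*}
and it remains to sum over $n\geq 0$.
\end{proof}

\section{\label{Section integrals}Estimates of time integrals}

We now prove the first statement, together with a weighted companion.

\begin{proposition}
\label{Prop integrals}(i) For $1\leq m\leq k+1$, $g\in L^{1}(\Omega)$ and
$\tau>0$,
\begin{equation*}
\int_{0}^{\tau}\Vert S_{t}g\Vert_{m-1}\,dt\leq C\Vert g\Vert_{m}+CN_{\tau}(g).
\end{equation*}

(ii) There is $\eta>0$, independent of $g$ and $\tau$, such that for every
$E\subset\Omega$ of measure $|E|<\eta$,
\begin{equation*}
\int_{0}^{\tau}\Big(\int_{E}|S_{t}g|\Big)dt\leq
C\Vert g\Vert_{1}+\frac{1}{4}N_{\tau}(g).
\end{equation*}
\end{proposition}

\begin{proof}
Put
\begin{equation*}
M(v)=\int_{-\infty}^{\tau}|h(t,v)|\,dt,\qquad
b(v)=\int_{-\infty}^{0}|h(t,v)|\,dt=\int_{-a}^{a}|g(x,v)|\,dx,
\end{equation*}
so that $\Vert b\Vert_{m}=\Vert g\Vert_{m}$. By (\ref{Char}),
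\begin{equation*}
\Vert S_{t}g\Vert=\int_{-1}^{1}\int_{t-\ell(v)}^{t}|h(s,v)|\,ds\,dv
\geq\int_{t-2a}^{t}\Vert h(s,\cdot)\Vert\,ds.
\end{equation*}
Integrating over $0<t<\tau+2a$ gives
$2a\int_{0}^{\tau}\Vert h(s,\cdot)\Vert\,ds\leq N_{\tau}(g)+2a\Vert g\Vert$,
whence
\begin{equation}
\Vert M\Vert\leq 2\Vert g\Vert+\frac{1}{2a}N_{\tau}(g).
\label{Mass}
\end{equation}

Integrating (\ref{Flux}) in time gives the stationary inequality
$M\leq b+OM$. Used twice, it yields $(1-\theta)M\leq b+Ob+QM$. Used once
more, it yields
\begin{equation*}
(1-\theta)M\leq b+O\big((1-\theta)M\big)\leq b+Ob+O^{2}b+WM.
\end{equation*}
Therefore, by (\ref{Char}),
\begin{equation}
\int_{0}^{\tau}|S_{t}g|\,dt\leq\frac{M}{|v|}\leq
\frac{b+Ob+O^{2}b+WM}{(1-\theta)|v|}\qquad\text{a.e. in }\Omega.
\label{Pointwise}
\end{equation}

For (i), multiply (\ref{Pointwise}) by $|v|^{1-m}$, integrate over $\Omega$,
and use Lemma \ref{Lemma O} and (\ref{Mass}).

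For (ii), integrate (\ref{Pointwise}) over $E$. The terms in $b$ contribute
at most $C\Vert g\Vert_{1}$. For the last term, splitting at
$|v|=\varepsilon$ gives
\begin{equation*}
\int_{E}\frac{WM}{|v|}\,dx\,dv\leq 2a\varepsilon\Vert WM\Vert_{2}
+\frac{1}{\varepsilon}\int_{E}WM\,dx\,dv.
\end{equation*}
Here $\Vert WM\Vert_{2}\leq C\Vert M\Vert$ since $k\geq 1$. Also, the
functions $W\varphi$ with $\Vert\varphi\Vert\leq 1$ are uniformly integrable
on $(-1,1)$, hence on $\Omega$. Choosing first $\varepsilon$ and then $\eta$
small, we make the right-hand side at most
$\frac{a}{2}(1-\theta)\Vert M\Vert$. Now (ii) follows from (\ref{Mass}).
\end{proof}

\section{\label{Section lower}On lower bounds for $(S_{t})_{t\geq 0}$}

The second statement uses the continuity of the kernels and irreducibility,
but not (\ref{H}).

\begin{proposition}
\label{Prop lower}For every $\eta>0$ there are a set $E\subset\Omega$ with
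$|E|<\eta$, a time $t_{0}>0$ and a nonzero $\nu\geq 0$ in $L^{1}(\Omega)$
such that
\begin{equation*}
S_{t_{0}}g\geq\nu\int_{\Omega\setminus E}g\qquad\text{for all }g\geq 0.
\end{equation*}
\end{proposition}

\begin{proof}
\textit{Step 1. There are sets $A,B\subset\Omega$ of positive measure such
that, for all $t$ in some interval of positive length,}
\begin{equation}
S_{t}g\geq c\,1_{B}\int_{A}g\qquad\text{for all }g\geq 0.
\label{Small}
\end{equation}
By the symmetry $(x,v)\mapsto(-x,-v)$ we may assume $\beta_{1}>0$. Since
$k_{1}$ is continuous, $k_{1}\geq c$ on a product $J\times U$ of
nondegenerate compact intervals $J\subset(0,1)$ and $U\subset(-1,0)$. Let
$p(t)=\int_{U}j(t,u)\,du$ for $t>0$ and $p(t)=0$ for $t\leq 0$. Then
(\ref{Flux}) gives $h(t,w)\geq c\,p(t)$ for $w\in J$ and $t\in\mathbb{R}$.

We follow these particles to the next wall with a diffuse part. If
$\beta_{2}>0$, this is the right wall, and we put $d=2a$ and
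$\kappa(v,w)=k_{2}(v,w)$. If $\beta_{2}=0$, they are reflected back to the
left wall, and we put $d=4a$ and $\kappa(v,w)=k_{1}(v,-w)$. In both cases
(\ref{Flux}) gives
\begin{equation*}
h(t,v)\geq c\int_{J}\kappa(v,w)\,p\Big(t-\frac{d}{w}\Big)dw\qquad(t>0)
\end{equation*}
for the velocities $v$ leaving that wall. The kernel $\kappa$ is continuous
and $\int\kappa(v,w)\,dv=1$ for almost every $w$. After shrinking $J$, we
thus have $\kappa\geq c$ on $V\times J$ for some open interval
$V\neq\emptyset$.

Write $\{d/w:w\in J\}=[s,s+3\delta]$. For $t\in[s+\delta,s+3\delta]$, the
variable $r=t-d/w$ covers $[0,\delta]$ as $w$ runs through $J$, and
$dw/dr=w^{2}/d\geq c$. For such $t$ and for $v\in V$, it follows that
\begin{equation*}
h(t,v)\geq c\int_{0}^{\delta}p(r)\,dr\geq c\int_{A}g,\qquad
A=\{(x,u)\in\Omega:u\in U,\ x+a<\delta|u|\}.
\end{equation*}
The last inequality holds because $j(r,u)=|u|\,g(-a+r|u|,u)$ for $u<0$ and
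$0<r<\ell(u)$. By (\ref{Char}), we obtain (\ref{Small}) for
$t\in[s+2\delta,s+3\delta]$, with
$B=\{(x,v)\in\Omega:v\in V,\ \sigma(x,v)<\delta\}$.

\smallskip
\textit{Step 2. The bound (\ref{Small}) holds for all large $t$, with $c$
depending on $t$.} Let $\mathcal{T}$ be the set of times $t>0$ for which it
holds with some $c>0$. By irreducibility, $\int_{A}S_{r}1_{B}>0$ for some
$r\geq 0$. If $t,t'\in\mathcal{T}$ and $g\geq 0$, then
\begin{equation*}
S_{t'+r+t}\,g\geq c\,1_{B}\int_{A}S_{r}S_{t}g
\geq c\,1_{B}\Big(\int_{A}S_{r}1_{B}\Big)\int_{A}g.
\end{equation*}
So $r+\mathcal{T}$ is closed under addition. By Step 1 it contains an
interval $[t_{1},t_{2}]$ with $0<t_{1}<t_{2}$. Hence it contains all the
intervals $[nt_{1},nt_{2}]$, and these cover a half-line.

\smallskip
\textit{Step 3. Enlarging $A$.} Let $r_{1},r_{2},\ldots$ be the nonnegative
rationals, and put
\begin{equation*}
\phi_{n}=\sum_{i=1}^{n}S_{r_{i}}^{\ast}1_{A},\qquad
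E_{n}=\{\phi_{n}<1/n\}.
\end{equation*}
The sets $E_{n}$ decrease to a set $Z$ on which every $S_{r_{i}}^{\ast}1_{A}$
vanishes. Thus $\int_{A}S_{r}1_{Z}=0$ for rational $r\geq 0$, and by
continuity for all $r\geq 0$. Irreducibility forces $|Z|=0$, so we can fix
$n$ with $|E_{n}|<\eta$. By Step 2 there is $t_{0}$ such that
$t_{0}-r_{i}\in\mathcal{T}$ for all $i\leq n$. Then, for $g\geq 0$,
\begin{equation*}
nS_{t_{0}}g=\sum_{i=1}^{n}S_{t_{0}-r_{i}}S_{r_{i}}g
\geq c\,1_{B}\int_{\Omega}\phi_{n}g
\geq\frac{c}{n}\,1_{B}\int_{\Omega\setminus E_{n}}g,
\end{equation*}
which is the assertion with $E=E_{n}$ and $\nu=cn^{-2}1_{B}$.
\end{proof}

\section{\label{Section rates}Rates of convergence}

We first combine the two propositions for data with zero mass.

\begin{theorem}
\label{Theorem integrable}If $\int_{\Omega}g=0$ and $1\leq m\leq k+1$, then
\begin{equation*}
\int_{0}^{+\infty}\Vert S_{t}g\Vert_{m-1}\,dt\leq C\Vert g\Vert_{m}.
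\end{equation*}
\end{theorem}

\begin{proof}
Take $\eta$ from Proposition \ref{Prop integrals} (ii), and then
$E,t_{0},\nu$ from Proposition \ref{Prop lower}. If $\int_{\Omega}f=0$, the
positive and negative parts $f^{\pm}$ both have mass
$\frac{1}{2}\Vert f\Vert$, so
\begin{equation*}
S_{t_{0}}f^{\pm}\geq\rho\nu,\qquad\text{where }\
\rho=\frac{1}{2}\Vert f\Vert-\int_{E}|f|.
\end{equation*}
Whatever the sign of $\rho$, it follows that
\begin{equation*}
\Vert S_{t_{0}}f\Vert\leq
\int_{\Omega}(S_{t_{0}}f^{+}-\rho\nu)+\int_{\Omega}(S_{t_{0}}f^{-}-\rho\nu)
=\Vert f\Vert-2\rho\Vert\nu\Vert.
\end{equation*}
Apply this to $f=S_{t}g$ and integrate over $0<t<\tau$:
\begin{align*}
\Vert\nu\Vert\Big(N_{\tau}(g)-2\int_{0}^{\tau}\Big(\int_{E}|S_{t}g|\Big)dt\Big)
&\leq\int_{0}^{\tau}\big(\Vert S_{t}g\Vert-\Vert S_{t+t_{0}}g\Vert\big)dt\\
&\leq\int_{0}^{t_{0}}\Vert S_{t}g\Vert\,dt\leq t_{0}\Vert g\Vert.
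\end{align*}
By Proposition \ref{Prop integrals} (ii), the left-hand side is at least
$\Vert\nu\Vert\big(\frac{1}{2}N_{\tau}(g)-C\Vert g\Vert_{1}\big)$. Hence
$N_{\tau}(g)\leq C\Vert g\Vert_{1}$ for all $\tau$. This is the case $m=1$,
and Proposition \ref{Prop integrals} (i) then gives the other cases.
\end{proof}

\begin{corollary}
\label{Cor decay}Let $m\in\{1,\ldots,k+1\}$. If $\int_{\Omega}g=0$ and
$\Vert g\Vert_{m}<+\infty$, then $t^{m}\Vert S_{t}g\Vert$ is at most
$C\Vert g\Vert_{m}$ and tends to $0$ as $t\rightarrow+\infty$.
\end{corollary}

\begin{proof}
The semigroup preserves mass, so we may apply Theorem
\ref{Theorem integrable} $m$ times:
\begin{equation*}
\int_{(0,+\infty)^{m}}\Vert S_{t_{1}+\cdots+t_{m}}g\Vert\,dt_{1}\cdots dt_{m}
\leq C\Vert g\Vert_{m}.
\end{equation*}
On the cube $[\frac{t}{2m},\frac{t}{m}]^{m}$ the integrand is at least
$\Vert S_{t}g\Vert$, since the semigroup is contractive. Thus
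$(\frac{t}{2m})^{m}\Vert S_{t}g\Vert$ is at most the integral over this cube,
which is bounded by $C\Vert g\Vert_{m}$ and tends to $0$.
\end{proof}

\medskip
It remains to produce the invariant density, and the same estimates do this.

\medskip
\begin{proof}[Proof of the Main Theorem]
Fix a density $f\in C_{c}^{1}(\Omega)$ which vanishes near $v=0$. Then
$f\in D(T_{O})$, and $T_{O}f=-v\partial_{x}f$ has zero mass and satisfies
$\Vert T_{O}f\Vert_{1}<+\infty$. By Theorem \ref{Theorem integrable},
\begin{equation*}
S_{t}f=f+\int_{0}^{t}S_{s}T_{O}f\,ds
\end{equation*}
converges in $L^{1}(\Omega)$ as $t\rightarrow+\infty$. Its limit $\psi_{0}$
is an invariant density. Since $N_{\tau}(f)=\tau$, Fatou's lemma and
Proposition \ref{Prop integrals} (i) with $m=k+1$ give
\begin{equation*}
\Vert\psi_{0}\Vert_{k}\leq\liminf_{\tau\rightarrow+\infty}
\frac{1}{\tau}\int_{0}^{\tau}\Vert S_{t}f\Vert_{k}\,dt<+\infty.
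\end{equation*}
We may therefore apply Corollary \ref{Cor decay}, with $m=k$, to
$g-(\int_{\Omega}g)\psi_{0}$. This proves (\ref{Rate}) and the rate
$o(t^{-k})$. The functions with $\Vert g\Vert_{k}<+\infty$ are dense in
$L^{1}(\Omega)$, so $S_{t}g\rightarrow(\int_{\Omega}g)\psi_{0}$ for every
$g\in L^{1}(\Omega)$. In particular, $\psi_{0}$ is the only invariant
density.
\end{proof}

\begin{remark}
\label{Remark check}The conditions (\ref{H}) hold as soon as
\begin{equation*}
\sup_{v'}\int\frac{k_{i}(v,v')}{|v|^{k+1}}\,dv<+\infty
\qquad\text{for each }i\text{ with }\beta_{i}>0.
\end{equation*}
Indeed, $R_{1}$ and $R_{2}$ commute with multiplication by powers of $|v|$,
and $O_{1}O_{2}-\theta I=\beta_{1}K_{1}O_{2}+\alpha_{1}\beta_{2}R_{1}K_{2}$.
\end{remark}

\begin{remark}
\label{Remark optimal}The exponent $k$ in (\ref{Rate}) cannot be increased,
even for smooth compactly supported data. Take any $\beta_{1}+\beta_{2}>0$
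and $k_{i}(v,v')=(q+1)|v|^{q}$ with a real number $q>k$. Then (\ref{H}) holds
by Remark \ref{Remark check}. The semigroup is irreducible: for nonzero
$g\geq 0$ and $b=\int_{-a}^{a}g\,dx$, formulas (\ref{Flux}) and (\ref{Char})
give $\int_{0}^{+\infty}S_{t}g\,dt\geq Ob+O^{2}b+O^{3}b>0$ a.e. The invariant
density is $\psi_{0}=\frac{q}{4a}|v|^{q-1}$. Let $g$ be a density which
vanishes for $|v|<\frac{1}{2}$. For $t>4a$, (\ref{Char}) shows that
$S_{t}g=0$ on $\{\sigma>t\}$, and so
\begin{equation*}
\Vert S_{t}g-\psi_{0}\Vert\geq\int_{\{\sigma>t\}}\psi_{0}
=\frac{1}{q+1}\Big(\frac{2a}{t}\Big)^{q}.
\end{equation*}
Here $q$ can be taken arbitrarily close to $k$.
\end{remark}

\begin{remark}
We leave two questions open. The constant in (\ref{Rate}) is not explicit,
because irreducibility is used only qualitatively in Proposition
\ref{Prop lower}; one may ask for an explicit constant under a quantitative
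positivity assumption on the kernels. Also, (\ref{Mass}) relies on the lower
bound $2a$ for flight times, which fails in a bounded domain of higher
dimension. It would be interesting to know whether a substitute leads to an
equally short proof of the results of \cite{LMK}.
\end{remark}

\end{document}
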